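\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\odd}{\textup{odd}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gO}{O}
\DeclareMathOperator{\gUSp}{USp}

\begin{document}

\title{\bfseries\Large Taylor's formula and the eigenvalues of\\
sums of anti-symmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forrester, Ipsen, Liu and Zhang determined the eigenvalue probability density
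function of $\Omega A\Omega^T+XBX^T+\sqrt t\,Y$, where $A$ and $B$ are fixed
Hermitian anti-symmetric matrices, $\Omega$ is Haar orthogonal, and $X$ and
$Y$ are Gaussian. Their proof evaluates the orthogonal Harish-Chandra integral
and then inverts a matrix transform. We give a short self-contained proof
which does neither, and in which no Jacobian or normalisation constant has to
be computed. Taylor's formula for polynomials, together with a calculation on
$4\times4$ matrices, reduces the problem to the distribution of a single
matrix entry. The odd dimensional and anti-self dual cases follow in the same
way.
\end{abstract}

\section{Introduction}

Let $A$ and $C$ be Hermitian anti-symmetric matrices of size $2n\times 2n$,
with eigenvalues $\{\pm a_j\}_{j=1}^n$ and $\{\pm c_j\}_{j=1}^n$, and put
\[
\Delta(x)=\prod_{1\le j<k\le n}(x_k^2-x_j^2).
\]
For $\Omega$ Haar distributed on the orthogonal group $\gO(2n)$, a formula of
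Harish-Chandra \cite{HC57} reads
\begin{equation}\label{HC}
\E\, e^{\frac12\Tr\Omega A\Omega^TC}
=\prod_{j=0}^{n-1}(2j)!\;
\frac{\det[\cosh(a_jc_k)]_{j,k=1}^n}{\Delta(a)\Delta(c)}.
\end{equation}
From it Forrester, Ipsen, Liu and Zhang obtained the following probability
density function (PDF), on which their study of matrix products is based.

\begin{theorem}[{\cite[Th.~1.1]{FILZ19}}]\label{main}
Fix Hermitian anti-symmetric matrices $A$ and $B$ of sizes $2n\times2n$ and
$l\times l$, where $A$ has distinct positive eigenvalues $a_1,\dots,a_n$, and
fix $t>0$. Take three independent random matrices: $\Omega$ Haar distributed
on $\gO(2n)$, $X$ of size $2n\times l$ with independent standard real Gaussian
entries, and $Y$ Hermitian anti-symmetric of size $2n\times2n$ with PDF
proportional to $e^{-\frac14\Tr Y^2}$. Then the positive eigenvalues of
\begin{equation}\label{M}
M=\Omega A\Omega^T+XBX^T+\sqrt t\,Y
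\end{equation}
have the joint PDF
\begin{equation}\label{pdf}
\frac{\Delta(\lambda)}{\Delta(a)}\det[g_k(\lambda_j)]_{j,k=1}^n,
\qquad 0<\lambda_1<\dots<\lambda_n,
\end{equation}
where
\begin{equation}\label{g}
g_k(\lambda)=\frac2\pi\int_0^\infty e^{-\frac12tc^2}\,
\frac{\cos(a_kc)\cos(\lambda c)}{\det(\I+icB)}\,dc.
\end{equation}
\end{theorem}

The proof in \cite{FILZ19} has two stages. The first establishes \eqref{HC} by
the diffusion method of Itzykson and Zuber \cite{IZ80}. This takes the
Jacobian of block diagonalisation, the Laplacian in eigenvalue and eigenvector
co-ordinates, the solution of a Fokker--Planck equation with singular initial
data, and the volume of $\gO(2n)$. The second stage uses \eqref{HC} twice,
once to compute the matrix Fourier--Laplace transform of $M$ and once to
invert it. The form \eqref{pdf} can also be reached through the theory of
P\'olya ensembles \cite{FKK21}, \cite[\S II]{Ki20}, or through the derivative
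principle of Kieburg and Zhang \cite{KZ23}. Both are built on \eqref{HC} and
the associated transform, as is every derivation of Theorem~\ref{main} known
to us.

The purpose of this paper is to bypass both stages. Let $Z=i[z_{pq}]$ be any
random Hermitian anti-symmetric matrix whose distribution is invariant under
orthogonal conjugation, and let $\xi=(z_{12},z_{34},\dots,z_{2n-1,2n})$ be its
\emph{pseudo-diagonal}, in the terminology of \cite{KZ23}. Writing
$\lambda(\cdot)$ for the vector of non-negative eigenvalues, we show directly
that
\begin{equation}\label{idea}
\Delta(a)\,\E f\big(\lambda(A+Z)\big)=\E\,\Delta(a+\xi)f(a+\xi)
\end{equation}
for test functions $f$ which are symmetric and even in each variable. For
polynomial $f$ each side is a finite Taylor series, and the two series agree
term by term. When $Z=XBX^T+\sqrt t\,Y$ the components of $\xi$ are
independent, and $g_k$ is the PDF of $|a_k+\xi_k|$, so \eqref{pdf} can be read
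off. Beyond calculus and basic probability we use only the normal form of an
anti-symmetric matrix, the fundamental theorem on symmetric polynomials, the
Weierstrass approximation theorem and Fourier inversion in one variable.

The ingredients have a history. Lemma~\ref{lap} below is the classical formula
for the radial part of the Laplacian. Lemma~\ref{der} is an exponentiated form
of the commutator argument by which Harish-Chandra \cite{HC57} passed from the
Laplacian to all invariant operators with constant coefficients, as a step
towards \eqref{HC}; see \cite{McS21} for an exposition of his proof. For $Z$
confined to one orbit, \eqref{idea} is a form of the convolution formula of
Dooley, Repka and Wildberger \cite{DRW93}, and the use of pseudo-diagonals to
study sums is the theme of \cite{KZ23}. Our contribution is the shortcut:
Taylor's formula leads from the two lemmas straight to \eqref{idea}, and hence
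to Theorem~\ref{main}, with no group integral to evaluate and no matrix
transform to invert. None of the results just cited is assumed.

We prove \eqref{idea} in \S\ref{sec2} and Theorem~\ref{main} in
\S\ref{even}. The few changes needed for its odd dimensional and anti-self
dual counterparts are given in \S\ref{oddcase} and \S\ref{dual}.

\section{Laplacians and invariant matrix sums}\label{sec2}

Let $\cH$ be the real vector space of $2n\times2n$ Hermitian anti-symmetric
matrices $H=i[h_{pq}]$, with inner product $\langle H,K\rangle=\frac12\Tr HK$.
The real numbers $h_{pq}$, $p<q$, are orthonormal co-ordinates. For
$x\in\R^n$ and $H\in\cH$ set
\[
\Lambda_x=\diag(x_1,\dots,x_n)\otimes\begin{bmatrix}0&i\\-i&0\end{bmatrix},
\qquad d(H)=(h_{12},h_{34},\dots,h_{2n-1,2n}),
\]
so that $\langle H,\Lambda_x\rangle=\langle d(H),x\rangle$. The group
$\gO(2n)$ acts on $\cH$ by conjugation, which is an isometry, and each $H$ is
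conjugate to $\Lambda_{\lambda(H)}$, where
$0\le\lambda_1(H)\le\dots\le\lambda_n(H)$.

We call a function or distribution on $\cH$ \emph{invariant} if this action
preserves it. We call a function on $\R^n$ \emph{even symmetric} if it is
unchanged by permutations and sign changes of the variables. If $F$ is
invariant, then $f(x)=F(\Lambda_x)$ is even symmetric and
$F(H)=f(\lambda(H))$. On any Euclidean space, in particular on $\cH$ and on
$\R^n$, we write $L$ for one half of the Laplacian.

\begin{lemma}\label{lap}
For a polynomial $F$ on $\cH$ define $(\cR F)(x)=\Delta(x)F(\Lambda_x)$. If
$F$ is invariant, then so is $LF$, and
\[
\cR LF=L\cR F.
\]
\end{lemma}

\begin{proof}
The first claim holds because $L$ commutes with isometries. Put
$f(x)=F(\Lambda_x)$; by continuity we may assume $\Delta(x)\ne0$. The
co-ordinates $h_{2j-1,2j}$ contribute $Lf(x)$ to $(LF)(\Lambda_x)$. The others
come in groups of four, one group for each pair $j<k$, namely $h_{pq}$ with
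$p\in\{2j-1,2j\}$ and $q\in\{2k-1,2k\}$.

Fix $j<k$. Since $f$ is even symmetric, we can write it as a polynomial
$\phi(u,v)$ in $u=x_j^2+x_k^2$ and $v=x_j^2x_k^2$, with the remaining variables
suppressed. Now $u$ is half the trace of the square, and $v$ the determinant,
of the $4\times4$ direct summand of $\Lambda_x$ which contains $x_j$ and
$x_k$. Moving one of the four co-ordinates from $0$ to $\epsilon$ affects only
this summand. It changes $u$ to $u+\epsilon^2$ and leaves $v$ unchanged,
because a $4\times4$ matrix $i[h_{pq}]$ has determinant
$(h_{12}h_{34}-h_{13}h_{24}+h_{14}h_{23})^2$. Thus $F$ takes the value
$\phi(u+\epsilon^2,v)$, and the four co-ordinates together contribute
\begin{equation}\label{pair}
4\,\frac{\partial\phi}{\partial u}
=\frac{2(x_k\partial_k-x_j\partial_j)f}{x_k^2-x_j^2}
=\big\langle\nabla\log|x_k^2-x_j^2|,\nabla f\big\rangle .
\end{equation}
Here we used that $x_k\partial_k-x_j\partial_j$ sends $u$ to
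$2(x_k^2-x_j^2)$ and $v$ to $0$. Summing over $j<k$,
\[
\cR LF=\Delta\,Lf+\langle\nabla\Delta,\nabla f\rangle=L(\Delta f)-f\,L\Delta .
\]
Finally, $L\Delta$ is an anti-symmetric polynomial in $x_1^2,\dots,x_n^2$, so
it is divisible by $\Delta$. It has lower degree than $\Delta$ and therefore
vanishes.
\end{proof}

The next lemma recovers all directional derivatives from $L$. Since $L$ lowers
degrees, the series $e^{sL}=\sum_{r\ge0}s^rL^r/r!$ terminates on every
polynomial. We write $[s^k]$ for the coefficient of $s^k$, and
$\partial_z=\langle z,\nabla\rangle$.

\begin{lemma}\label{der}
For a polynomial $F$ on a Euclidean space, a vector $z$ in that space and
$k\ge0$,
\begin{equation}\label{dk}
\partial_z^kF=[s^k]\,e^{sL}\big(\langle z,\cdot\,\rangle^k\,e^{-sL}F\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ denote multiplication by $\langle z,\cdot\,\rangle$. The product
rule gives $L\ell=\ell L+\partial_z$. As $\partial_z$ commutes with $L$, it
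follows that $L^r\ell=\ell L^r+r\partial_zL^{r-1}$, that is,
$e^{sL}\ell=(\ell+s\partial_z)e^{sL}$. Hence
$e^{sL}\ell^ke^{-sL}=(\ell+s\partial_z)^k$, in which the coefficient of $s^k$
is $\partial_z^k$.
\end{proof}

We now apply \eqref{dk} once on $\cH$ and once on $\R^n$.

\begin{proposition}\label{key}
Let $Z$ be a random element of $\cH$ with invariant distribution, and let
$\xi=d(Z)$. For every $a\in\R^n$ and every continuous even symmetric function
$f$ of compact support,
\begin{equation}\label{shift}
\Delta(a)\,\E f\big(\lambda(\Lambda_a+Z)\big)=\E\,\Delta(a+\xi)f(a+\xi).
\end{equation}
If $Z$ is bounded, the condition on the support can be dropped.
\end{proposition}

\begin{proof}
Suppose first that $\|Z\|\le\rho$ and that $f$ is an even symmetric
polynomial. Then $F(H)=f(\lambda(H))$ is a polynomial in the power sums
$\sum_j\lambda_j(H)^{2r}=\frac12\Tr H^{2r}$, and so is an invariant polynomial
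on $\cH$. Define the polynomials
\[
P_k(H)=\E\langle Z,H\rangle^k,\qquad p_k(x)=\E\langle\xi,x\rangle^k .
\]
The first is invariant, and $P_k(\Lambda_x)=p_k(x)$. For any invariant
polynomial $G$, therefore, $P_kG$ is invariant and $\cR(P_kG)=p_k\cR G$. By
Lemma~\ref{lap}, also $e^{sL}G$ is invariant and $\cR e^{sL}G=e^{sL}\cR G$.
Averaging \eqref{dk} over $z=Z$ and over $z=\xi$, we obtain
\[
\cR\,\E\,\partial_Z^kF
=[s^k]\,\cR\,e^{sL}\big(P_k\,e^{-sL}F\big)
=[s^k]\,e^{sL}\big(p_k\,e^{-sL}\cR F\big)
=\E\,\partial_\xi^k\,\cR F .
\]
Divide by $k!$, evaluate at $a$ and sum over $k$. The sums are finite, and by
Taylor's formula the result is
$\Delta(a)\,\E F(\Lambda_a+Z)=\E(\cR F)(a+\xi)$. This is \eqref{shift}.

Both $\lambda(\Lambda_a+Z)$ and $a+\xi$ lie in the ball of radius
$\|a\|+\rho$ about the origin. On this ball a continuous even symmetric $f$ is
a uniform limit of polynomials, which can be made even symmetric by averaging.
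So \eqref{shift} holds for all such $f$. For unbounded $Z$ and compactly
supported $f$, apply this to $Z\,\mathbf 1_{\{\|Z\|\le\rho\}}$, whose
distribution is again invariant, and let $\rho\to\infty$ by bounded
convergence.
\end{proof}

\section{Eigenvalues of the anti-symmetric and anti-self dual sums}

\subsection{Even dimensional case: proof of Theorem \ref{main}}\label{even}

Put $Z=XBX^T+\sqrt t\,Y$. Its distribution is invariant, since $(RX,RYR^T)$ is
distributed as $(X,Y)$ for each $R\in\gO(2n)$. We can write
$\Omega A\Omega^T=S\Lambda_aS^T$ with $S$ orthogonal and independent of $Z$.
Then $S^TMS=\Lambda_a+S^TZS$, so $\lambda(M)$ is distributed as
$\lambda(\Lambda_a+Z)$.

Let $\mathbf x_1,\dots,\mathbf x_{2n}$ be the rows of $X$, and write
$Y=i[y_{pq}]$, so that the $y_{pq}$ with $p<q$ are independent standard
Gaussians. The components of $\xi=d(Z)$ are
\[
\xi_k=\mathbf x_{2k-1}(-iB)\mathbf x_{2k}^T+\sqrt t\,y_{2k-1,2k}.
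\]
They involve disjoint sets of Gaussians, so they are independent. Averaging
first over $y_{2k-1,2k}$ and $\mathbf x_{2k-1}$, and then over
$\mathbf x_{2k}$, gives
\begin{equation}\label{cf}
\E\,e^{ic\xi_k}
=e^{-\frac12tc^2}\,\E\,e^{-\frac12c^2\mathbf x_{2k}B^2\mathbf x_{2k}^T}
=\frac{e^{-\frac12tc^2}}{\det(\I+c^2B^2)^{1/2}}
=\frac{e^{-\frac12tc^2}}{\det(\I+icB)} .
\end{equation}
In the last step both denominators equal $\prod_r(1+c^2b_r^2)$, where
$\pm b_r$ are the non-zero eigenvalues of $B$. The function \eqref{cf} is even
and integrable, so $\xi_k$ has the even PDF
\[
w(x)=\frac1\pi\int_0^\infty
\frac{e^{-\frac12tc^2}\cos(xc)}{\det(\I+icB)}\,dc .
\]
Consequently $|a_k+\xi_k|$ has the PDF
$w(\lambda-a_k)+w(\lambda+a_k)=g_k(\lambda)$ on $(0,\infty)$.

Now apply Proposition~\ref{key}. The function $\Delta f$ is even in each
variable and anti-symmetric under permutations. Using these two properties in
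turn,
\begin{align*}
\Delta(a)\,\E f(\lambda(M))
&=\int_{(0,\infty)^n}f(\lambda)\Delta(\lambda)
  \prod_{k=1}^ng_k(\lambda_k)\,d\lambda\\
&=\int_{0<\lambda_1<\dots<\lambda_n}f(\lambda)\Delta(\lambda)
  \det[g_k(\lambda_j)]_{j,k=1}^n\,d\lambda .
\end{align*}
Every continuous function of compact support on
$\{0\le\lambda_1\le\dots\le\lambda_n\}$ extends to an admissible $f$, so
$\lambda(M)$ has the PDF \eqref{pdf}. \qed

\begin{remark}
The hypothesis $t>0$ served only to make \eqref{cf} integrable. The proof thus
applies unchanged when $t=0$ and $B\ne0$, which is the case needed for the low
rank perturbations and matrix products of \cite[\S4]{FILZ19}.
\end{remark}

\subsection{Odd dimensional case}\label{oddcase}

In the two remaining cases the role of $\Delta$ is taken by
$\Delta^\odd(x)=x_1\cdots x_n\,\Delta(x)$.

\begin{theorem}[{\cite[Th.~3.1]{FILZ19}}]\label{thodd}
Replace the size $2n$ by $2n+1$ throughout the hypotheses of
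Theorem~\ref{main}. Then the positive eigenvalues of $M$ have the joint PDF
\begin{equation}\label{pdfodd}
\frac{\Delta^\odd(\lambda)}{\Delta^\odd(a)}
\det\bigg[\frac2\pi\int_0^\infty e^{-\frac12tc^2}\,
\frac{\sin(a_kc)\sin(\lambda_jc)}{\det(\I+icB)}\,dc\bigg]_{j,k=1}^n,
\qquad 0<\lambda_1<\dots<\lambda_n .
\end{equation}
\end{theorem}

\begin{proof}
Border $\Lambda_x$ by a zero row and column. In the proof of Lemma~\ref{lap}
there are now two further co-ordinates for each $j$, namely $h_{2j-1,2n+1}$
and $h_{2j,2n+1}$. Moving either to $\epsilon$ changes the squared eigenvalue
$x_j^2$ to $x_j^2+\epsilon^2$, so together they contribute
$x_j^{-1}\partial_jf=\langle\nabla\log|x_j|,\nabla f\rangle$. Moreover
$L\Delta^\odd$ is anti-symmetric and odd in each variable, hence divisible by
$\Delta^\odd$, hence zero. So Lemma~\ref{lap}, and with it
Proposition~\ref{key}, holds with $\Delta^\odd$ in place of $\Delta$.

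The argument of \S\ref{even} then needs one change. As $\Delta^\odd f$ is odd
in each variable, folding the integral from $\R^n$ onto $(0,\infty)^n$
produces $w(\lambda-a_k)-w(\lambda+a_k)$ instead of $g_k(\lambda)$. At
$\lambda=\lambda_j$ this is the entry of the determinant in \eqref{pdfodd}.
\end{proof}

\subsection{Anti-self dual case}\label{dual}

A Hermitian anti-self dual matrix $H$ and a standard quaternion Gaussian
matrix $X$ have the block forms
\[
H=\begin{bmatrix}P&Q\\ \overline Q&-\overline P\end{bmatrix},\qquad
X=\begin{bmatrix}X_1&X_2\\-\overline{X_2}&\overline{X_1}\end{bmatrix},
\]
where $P=P^\dagger$, $Q=Q^T$, and the entries of $X_1$ and $X_2$ are
independent with PDF $\pi^{-1}e^{-|z|^2}$. Each such $H$ of size
$2n\times2n$ is conjugate under the unitary symplectic group $\gUSp(2n)$ to
$\diag(\lambda,-\lambda)$ with $0\le\lambda_1\le\dots\le\lambda_n$.

\begin{theorem}[{\cite[Th.~3.2]{FILZ19}}]
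In the hypotheses of Theorem~\ref{main}, let $l=2m$, and take instead $A$, $B$
and $Y$ Hermitian anti-self dual, $X$ standard quaternion Gaussian, and
$\Omega$ Haar distributed on $\gUSp(2n)$. Then the positive eigenvalues of
$\Omega A\Omega^\dagger+XBX^\dagger+\sqrt t\,Y$ have the joint PDF
\eqref{pdfodd}.
\end{theorem}

\begin{proof}
Put $\Lambda_x=\diag(x,-x)$ and $d(H)=(P_{11},\dots,P_{nn})$. Orthonormal
co-ordinates for $\frac12\Tr HK$ are the $P_{jj}$ and the real and imaginary
parts of $Q_{jj}$, $\sqrt2P_{jk}$ and $\sqrt2Q_{jk}$, $j<k$. Starting from
$\Lambda_x$, move one of them to $\epsilon$. The two co-ordinates from
$Q_{jj}$ change $x_j^2$ to $x_j^2+\epsilon^2$, as in the odd dimensional case.
The four belonging to $j<k$ change $(u,v)$ to
$\big(u+\epsilon^2,(x_jx_k\mp\epsilon^2/2)^2\big)$, with the upper sign for
$P_{jk}$ and the lower for $Q_{jk}$. The terms in $\partial\phi/\partial v$
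cancel, leaving \eqref{pair}. So Lemma~\ref{lap} and Proposition~\ref{key}
again hold with $\Delta^\odd$ in place of $\Delta$.

The distribution of $X$ is preserved by unitary symplectic factors on either
side. Hence $Z=XBX^\dagger+\sqrt t\,Y$ has an invariant distribution, and we
may take $B=\diag(b,-b)$. Then
\[
\xi_k=\sum_{r=1}^mb_r\big(|(X_1)_{kr}|^2-|(X_2)_{kr}|^2\big)+\sqrt t\,Y_{kk}.
\]
The squared moduli are standard exponential variables and the $Y_{kk}$ are
standard Gaussians, all independent. So the $\xi_k$ are independent, with
characteristic function $e^{-\frac12tc^2}\prod_r(1+c^2b_r^2)^{-1}$ as in
\eqref{cf}, and we conclude as for Theorem~\ref{thodd}.
\end{proof}

\end{document}
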